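# Self-Crystallization of Vectorial Cavity Solitons at Unlimited Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark cavity solitons in a birefringent Kerr ring interact like overdamped particles joined by harmonic springs when the orthogonal polarization is held at its symmetry-breaking threshold. The force has no cutoff distance, and the polarization of a continuous-wave pump selects its sign. Assuming a stable dark soliton and one nonzero overlap integral, we prove from the coupled Lugiato–Lefever equations that any number of well-separated solitons in a sufficiently long cavity converge to an exactly periodic crystal, and we obtain the rate. This removes the bound on lattice spacing that limits pattern-mediated self-crystallization, together with its competing crystals and spectral sidebands.

---

Kerr frequency combs serve in communications, spectroscopy and microwave photonics [1]. A regular soliton crystal (RSC) of $N$ cavity solitons multiplies the line spacing by $N$ and the power per line by $N^2$. Such order has been obtained with avoided mode crossings [2,3], modulated backgrounds [4] and Brillouin scattering [5]. Without these aids, the forces between solitons decay exponentially with distance [6]. Periodic arrays of bright solitons are known rigorously to exist and to be locally stable [7], but local stability does not show that they form from disorder.

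Campbell, Hill, Del'Haye and Oppo found in simulations that vectorial dark solitons (VDSs) order themselves when a polarization Turing pattern grows between them [8], and they extended this to Fabry–Pérot cavities [9]. In the ring, their interaction ends at a parameter-dependent distance $2\Delta\tau$, about 30 in their example. A full crystal therefore requires $N>\tau_R/2\Delta\tau$, where $\tau_R$ is the round-trip time. Four different crystals coexist, and the pattern adds sidebands to the comb.

Here we replace the pattern by a neutral polarization mode of zero wavenumber. One setting of pump power, detuning and birefringence then serves for every $N$ and arbitrarily large spacings. Equal spacing through a slowly varying field is familiar from gain recovery in lasers [10] and from semi-strong pulse interactions in reaction–diffusion systems [11,12]. We borrow that idea and the method of modulated pulse positions [13]. Our contribution is to produce such a field in a passive Kerr ring, derive the force, and prove crystallization.

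We consider the normally dispersive ring of Ref. [8] with two controls available in fiber resonators [14]. One is a birefringent splitting $\Delta$ of the linear polarization modes. The other is a small complex offset $\sigma$ of the pump polarization. The circular components obey the coupled Lugiato–Lefever equations [15]

$$
\partial_tE_\pm=S\pm\sigma-(1+i\theta)E_\pm-\tfrac{i\Delta}{2}(E_\pm-E_\mp)+i(|E_\pm|^2+2|E_\mp|^2)E_\pm-i\partial_\tau^2E_\pm , \tag{1}
$$

with pump amplitude $S$, detuning $\theta$, slow time $t$ and fast time $\tau$ of period $\tau_R$. All coefficients are independent of $\tau$, so no lattice is imposed. The model of Ref. [8] is $\Delta=\sigma=0$. Setting $E_\pm=U\pm V$ and $\theta_V=\theta+\Delta$ gives

$$
\partial_tU=S-(1+i\theta)U+i(3|U|^2+2|V|^2)U-iV^2\bar U-iU'', \tag{2}
$$

$$
\partial_tV=\sigma-(1+i\theta_V)V+i(3|V|^2+2|U|^2)V-iU^2\bar V-iV''. \tag{3}
$$

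Primes denote $\partial_\tau$, and we write $\langle f,g\rangle=\mathrm{Re}\int\bar fg\,d\tau$.

We begin with the upper homogeneous state $U=U_0$, $V=0$ at $\sigma=0$. Its power $H=|U_0|^2$ satisfies $S^2=H[1+(\theta-3H)^2]$. Polarization perturbations are governed by

$$
MV=-(1+i\theta_V)V+2i|U|^2V-iU^2\bar V-iV'',
$$

and their growth rates are $\Omega(k)=-1\pm[H^2-(2H-\theta_V+k^2)^2]^{1/2}$. For $\theta_V>2H>2$ this is the Turing instability of Ref. [8]. We choose instead

$$
\theta_V=2H-b,\qquad b=\sqrt{H^2-1},\qquad 1<H<2/\sqrt3 . \tag{4}
$$

The leading rate is then $\Omega\simeq-bk^2$, and the upper limit on $H$ means $H>2b$. The operating points $(S,\theta)=(1.02,2.91)$ and $(1.06,3)$ of Ref. [8] lie in this window. They have $H\approx1.019$ and $1.073$, and require $\Delta\approx-1.07$ and $-1.24$.

Define $\alpha$ by $e^{2i\alpha}=U_0^2/(b+i)$, and write

$$
V=e^{i\alpha}(x+iy),\qquad \sigma=e^{i\alpha}[\,s+2c(b+i)\,].
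$$

The real numbers $c$ and $s$ are coordinates for the pump polarization. On the homogeneous background, the linearized Eq. (3) becomes

$$
\partial_tx=s+2b(c-y)+y'',\qquad \partial_ty=2(c-y)-x''. \tag{5}
$$

Thus $c$ produces a constant offset, while $s$ drives the neutral mode $x$.

We now place a soliton on this background. We assume that Eq. (2) with $V=0$ has a stationary solution $U_s$ on the line with two properties.

**(i) It is dark.** It is even, tends exponentially to $U_0$, and obeys $|U_s|^2\le H$, with strict inequality somewhere.

**(ii) It is stable as a scalar soliton.** Its linearization $L$ has an algebraically simple zero eigenvalue, and the rest of the spectrum has real part at most $-2\delta$, for some $0<\delta<1/4$.

Stable dark solitons are well established numerically [8,16]. Their rigorous construction under constant pumping is open [17], so we take (i) and (ii) as given. Let $\psi$ be the adjoint null function of $L$ with $\langle\psi,U_s'\rangle=1$. It is odd and exponentially localized.

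Darkness alone controls the polarization. For any static $U$ with $|U|^2\le H$, define

$$
\mathcal E=\int|V|^2+b\int\left[|V'|^2+(2|U|^2-\theta_V)|V|^2-\mathrm{Re}(U^2\bar V^2)\right].
$$

The second integral is the Hamiltonian of the lossless part of $\partial_tV=MV$. Only the loss changes it, at rate $-2$. Using $1-b\theta_V=H(H-2b)$ and $|b\,\mathrm{Re}Z+\mathrm{Im}Z|\le H|Z|$ with $Z=U^2\bar V^2$, we find

$$
\tfrac12\dot{\mathcal E}=\mathrm{Re}\!\int(1+ib)\bar V\,MV=-\mathcal E+\mathrm{Im}\!\int U^2\bar V^2\le-\|V\|_Q^2, \tag{6}
$$

$$
\|V\|_Q^2=\int\left[b|V'|^2+(H-2b)(H-|U|^2)|V|^2\right].
$$

Also $\mathcal E\ge\int[b|V'|^2+H(H-2b)|V|^2]$. Hence $\mathcal E$ is a Lyapunov functional, equivalent to the square of the Sobolev norm $\|V\|=(\int|V|^2+|V'|^2)^{1/2}$.

Equation (6) also fixes how the polarization field passes through one soliton. Take $U=U_s$. By Eq. (5), the real four-dimensional solution space of $MV=0$ has a basis behaving as $1$, $\tau$ and $e^{\pm\sqrt{2b}\tau}$ for $\tau\to+\infty$. The solutions of each parity form a two-dimensional subspace.

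If such a solution contains neither the growing exponential nor the term $\tau$, it is bounded and $V'$ decays. The integration by parts in Eq. (6) is then valid and gives $V=0$. These two coefficients can therefore be prescribed uniquely in each parity class. Consequently there are unique even functions $V_e,V_c,V_s$ and a unique odd function $V_o$ such that

$$
\begin{aligned}
MV_e&=0, & e^{-i\alpha}V_e&\to\tau+a_e,\\
MV_o&=0, & e^{-i\alpha}V_o&\to\tau+a_o,\\
MV_c&=-2e^{i\alpha}(b+i), & e^{-i\alpha}V_c&\to a_c+i,\\
MV_s&=-e^{i\alpha}, & e^{-i\alpha}V_s&\to a_s+(i-\tau^2)/2b .
\end{aligned} \tag{7}
$$

The limits hold as $\tau\to+\infty$ with exponentially small errors, and the constants $a$ are real.

We turn to $N\ge2$ solitons at positions $z=(z_1,\dots,z_N)$ on the ring, with gaps $\ell_j=z_{j+1}-z_j$ and mean spacing $\ell=\tau_R/N$. Fix $0<r<1$ and consider the convex set on which all $\ell_j\ge r\ell/2$. Put

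$$
U_z=U_0+\sum_j\chi_j\,[U_s(\tau-z_j)-U_0].
$$

Here $\chi_j=\chi((\tau-z_j)/\ell)$, where $\chi$ is smooth and even, takes values in $[0,1]$, equals 1 near zero and vanishes outside $[-r/8,r/8]$. Then $|U_z|^2\le H$. Let $L_z$ and $M_z$ be the linearizations about $U_z$. Below, $C$ denotes constants independent of $\ell$ and $z$, and "negligible" means exponentially small in $\ell$, together with first derivatives in $z$.

Each soliton has a fixed interval on which $H-|U_z|^2$ is bounded below. Integrating $V'$ from that interval gives

$$
|V(\tau)|^2\le C\,[1+\mathrm{dist}(\tau,z)]\,\|V\|_Q^2 . \tag{8}
$$

It follows that $\|V\|_\infty\le C\ell^{1/2}\|V\|_Q$ and $\|V\|\le C\ell\|V\|_Q$. By Eq. (6), $M_z$ is injective, and its resolvent is compact, so it is invertible with

$$
\|M_z^{-1}g\|_Q\le C\ell\|g\|_{L^2}. \tag{9}
$$

The linear response to the pump is $W=-M_z^{-1}\sigma$. Around soliton $j$ we try

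$$
W=cV_c+s\,(V_s+e_jV_e+o_jV_o), \tag{10}
$$

with all functions centered at $z_j$. By Eq. (7), the expressions from solitons $j$ and $j+1$ describe the same parabola in the gap between them precisely when

$$
e_j+o_j=\frac{\ell_j}{2b}-q_j,\qquad e_{j+1}-o_{j+1}=\frac{\ell_j}{2b}+q_j,
$$

where $q_j=[a_e(e_j-e_{j+1})+a_o(o_j+o_{j+1})]/\ell_j$. For large $\ell$, iteration solves this linear system, with $q_j=O(1)$ and $\partial_zq_j=O(1/\ell)$. Thus $e_j=O(\ell)$, $\partial_ze_j=O(1)$, and

$$
o_j=\frac{\ell_j-\ell_{j-1}}{4b}-\frac{q_j+q_{j-1}}2 . \tag{11}
$$

Joining the expressions (10) in the middle of each gap leaves a negligible residual. By Eq. (9), they therefore equal $W$ up to negligible errors.

The polarization field acts back on Eq. (2) through $G(W,W)$, where

$$
G(V_1,V_2)=2i\,\mathrm{Re}(V_1\bar V_2)\,U-iV_1V_2\bar U .
$$

Projection on the translation mode gives the velocity $-\langle\psi,G(W,W)\rangle$. Since $\psi$ is odd, only products of $V_o$ with an even function survive:

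$$
-\langle\psi,G(W,W)\rangle=-2s\,o_j\,\langle\psi,G(V_o,\;cV_c+sV_s+se_jV_e)\rangle . \tag{12}
$$

For $|s|\ell\ll|c|$ the first term dominates, and Eq. (11) yields the interaction law

$$
\boxed{\;\dot z_j=\Gamma(\ell_j-\ell_{j-1}),\qquad \Gamma=\beta cs,\qquad \beta=-\frac{\langle\psi,G(V_o,V_c)\rangle}{2b}\;} \tag{13}
$$

Each soliton senses the length of an adjacent gap through the slope of the parabola spanning it. The number $\beta$ depends only on the single soliton. Its sign is immaterial, because reversing $s$ reverses $\Gamma$. Our last assumption is therefore only

**(iii)** $\beta\ne0$.

A leading-order calculation shows that $\beta$ does not vanish identically. Near the fold of the upper homogeneous branch, dark solitons are shallow and wide [16]. At the fold, $U=U_0(1+u)$ obeys $\partial_tu=(-1+i\sqrt{9H^2-1})u+3iH\bar u$ for uniform $u$. The right and left null vectors are $1+im$ and $m+i$, with $m=3H+\sqrt{9H^2-1}$. Hence

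$$
U_s\simeq U_0[1-(1+im)\varrho],\qquad \psi\propto-\varrho'\,U_0(m+i),
$$

where $\varrho>0$ is a small $\mathrm{sech}^2$ profile and the proportionality factor is positive.

Projecting the stationary polarization equation on $x-by$ gives

$$
bx''=2H\varrho\,[(H-2b)x+(Hm-2)y],
$$

with $y=0$ for $V_o$ and $y=1$ for $V_c$. So $V_o$ has $x>0$ for $\tau>0$, and $V_c$ has the constant value $x=-(Hm-2)/(H-2b)$. The overlap in Eq. (13) is then a positive multiple of

$$
mb-1+\frac{(Hm-2)(m+b-2H)}{H-2b}.
$$

This exceeds 8, because $m>5H$ and $H>1$. Thus $\beta<0$ near the fold.

Now follow any analytic path of dark solitons that starts there, stays in the window (4), and has a one-dimensional odd null space of $L$. The overlap is analytic along it, apart from the normalization of $\psi$, so its zeros are isolated. Numerical continuation connects the shallow solitons to the stable ones [16]. This is evidence that (iii) is generic, although it does not verify (iii) at a given operating point.

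We can now state the main result, which concerns the full Eqs. (1).

**Theorem.** *Assume (i)–(iii) and the tuning (4). Fix $N\ge2$, $0<r<1$ and $p\ge2$. For every sufficiently large $\ell=\tau_R/N$, set*

$$
c=\ell^{-p},\qquad s=\mathrm{sgn}(\beta)\,c/\ell^2,\qquad \epsilon=c\,\ell^{1/2}.
$$

*Then Eqs. (1) have a stationary, even, $\ell$-periodic RSC with one soliton per period. Suppose that initially $\|U-U_z\|\le\epsilon^2$ and $\|V\|\le\epsilon$, for any positions with all $\ell_j\ge r\ell$. The solution converges to a translate of this RSC as $O(e^{-\kappa t})$, where*

$$
\kappa=4\Gamma\sin^2(\pi/N)\,(1-\ell^{-1/4}).
$$

*At all times the gaps differ by $O(\ell^{1/2})$ from those predicted by Eq. (13).*

*Proof.* We first control the scalar perturbations. Let $\phi_j=-\partial_{z_j}U_z$. Let $\psi_j$ be $\chi_j\psi(\tau-z_j)$, normalized so that $\langle\psi_j,\phi_k\rangle=\delta_{jk}$. Define

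$$
K_z=L_z-\sum_j\phi_j\langle\psi_j,\cdot\rangle .
$$

For a single soliton, the subtraction moves the zero eigenvalue to $-1$. We claim that $(\Lambda-K_z)^{-1}$ is bounded on $L^2$, uniformly in $\ell$ and $z$, for $\mathrm{Re}\,\Lambda\ge-\delta$. For large $\mathrm{Re}\,\Lambda$ this follows from $\|e^{tK_z}\|\le e^{Ct}$.

For large $|\mathrm{Im}\,\Lambda|$, write $\Lambda-L_z$ as a matrix acting on a perturbation and its conjugate. The diagonal blocks are $\Lambda+1\mp iA$, where $A=-\partial_\tau^2+6|U_z|^2-\theta$ is self-adjoint and bounded below. Both blocks have bounded inverses, and one inverse is $O(1/|\mathrm{Im}\,\Lambda|)$. The off-diagonal blocks are bounded, so a Schur complement inverts the matrix. The finite-rank term is a small perturbation, because $(\Lambda-L_z)^{-1}\phi_j=O(1/|\Lambda|)$.

For bounded $\Lambda$, take a partition $\sum_j\eta_j^2=1$ that varies on the scale $\ell$, with $\eta_j=1$ on the support of $\chi_j$. Let $R_j$ be the corresponding single-soliton resolvent centered at $z_j$. By (ii), it is bounded together with two derivatives. Since $\eta_j'=O(1/\ell)$,

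$$
(\Lambda-K_z)\sum_j\eta_jR_j\eta_j=1+O(1/\ell).
$$

This gives a bounded right inverse, which is the inverse because the resolvent is compact. The claim follows.

We use the Gearhart–Prüss theorem in its quantitative form [18]. On a Hilbert space, a bound $\|e^{tK}\|\le e^{Ct}$ and a resolvent bound on $\mathrm{Re}\,\Lambda\ge-\delta$ imply $\|e^{tK}\|\le C'e^{-\delta t}$, with $C'$ depending only on those bounds and $\delta$. Interpolating between $L^2$ and the domain of $K_z$, we obtain in the Sobolev norm

$$
\|e^{tK_z}\|\le Ce^{-\delta t},\qquad \|K_z^{-1}g\|\le C\|g\|_{L^2}. \tag{14}
$$

Next we construct an exact profile for each $z$. Put $U=U_z+u$ and solve

$$
K_zu+\mathcal R+n_U(u,V)=0,\qquad M_zV+\sigma+n_V(u,V)=0. \tag{15}
$$

Here $\mathcal R$ is the negligible residual of $U_z$. The nonlinearity $n_U$ consists of $G(V,V)$ and terms of type $u^2,u^3,uV^2$, while $n_V$ consists of terms of type $uV,u^2V,V^3$.

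Write $V=W+v$. By Eq. (10), $W$, $\partial_zW$ and their $\tau$ derivatives are uniformly $O(c)$. Equations (8), (9) and (14) then turn Eq. (15) into a map of the set

$$
\|u\|\le Cc^2\ell^{1/2},\qquad \|v\|_Q\le Cc^3\ell^{3/2} \tag{16}
$$

into itself. Indeed, on this set $\|V\|_\infty=O(c)$, $\|n_U\|_{L^2}=O(c^2\ell^{1/2})$ and $\|n_V\|_{L^2}=O(c^3\ell^{1/2})$. In the norm $\|u\|+\|v\|_Q$, the map has Lipschitz constant $O(c\ell)\ll1$. It has a unique fixed point, which is smooth in $z$.

Differentiating Eq. (15) shows that $\partial_zu$ and $\partial_zv$ also obey Eq. (16). The only new kind of term is $M_z^{-1}(\partial_zM_z)v$. Its $Q$ norm is at most $C\|v\|_Q$ by Eqs. (6) and (8), because $\partial_zM_z$ is a multiplier localized exponentially at the solitons.

On this profile, the right side of Eq. (3) vanishes. The right side of Eq. (2) equals $\sum_jf_j\,\partial_{z_j}U_z$, where $f_j=-\langle\psi_j,u\rangle$. Projecting Eq. (15) on $\psi_j$ gives $f_j=-\langle\psi_j,n_U\rangle$ up to negligible terms. By Eqs. (8) and (16), replacing $n_U$ by $G(W,W)$ changes $f_j$ and $\partial_zf_j$ by $O(c^4\ell^{3/2})$. Equations (11) and (12) now give

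$$
\left|\partial_z[f_j-\Gamma(\ell_j-\ell_{j-1})]\right|\le C\left(c|s|/\ell+s^2\ell+c^4\ell^{3/2}\right)\le C\Gamma\ell^{-1/2}.
$$

For equally spaced $z$, uniqueness makes the profile $\ell$-periodic and even about each $z_j$. Since $\psi_j$ is odd, every $f_j$ vanishes, and the profile is the stationary RSC. For general $z$, let $d_j=\ell_j-\ell$ and integrate along a segment from an equally spaced configuration:

$$
f_j=\Gamma(d_j-d_{j-1})+O(\Gamma\ell^{-1/2}|d|). \tag{17}
$$

It remains to follow the dynamics. Write the solution as the profile at $z(t)$ plus a remainder $(h_U,h_V)$, and define $z(t)$ by $\dot z_j=f_j-\langle\psi_j,h_U\rangle$. With $u,V$ denoting the profile, substitution gives exactly

$$
\partial_th_U=K_zh_U+\delta n_U-\dot z\cdot\partial_zu,\qquad
\partial_th_V=M_zh_V+\delta n_V-\dot z\cdot\partial_zV,
$$

where $\delta n$ is the change in $n$ caused by the remainder. The norms of $V$ and $\partial_zV$ are $O(\epsilon)$, and those of $u$ and $\partial_zu$ are $O(\epsilon^2)$. Note that $\epsilon^2\ell^2\le1/\ell$.

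Let $X=\|h_U\|$ and $Y=\epsilon\|h_V\|$. Consider an interval $[0,T]$ on which $Y\le C_1\epsilon^2$, $X\le C_2\epsilon^2$ and all $\ell_j\ge r\ell/2$. On it, $|f|$ and $|\dot z|$ are $O(\epsilon^2)$, and

$$
\|\delta n_U\|\le C(Y+\epsilon^2X),\qquad \|\delta n_V\|\le C\epsilon(X+Y).
$$

Since $\|K_z-K_{\tilde z}\|\le C|z-\tilde z|$, Eq. (14) and Gronwall's inequality on intervals of fixed length show that the propagator of $K_{z(t)}$ decays at rate $\delta/2$. The motion adds at most $C|\dot z|\ell^2\|\cdot\|_Q^2$ to Eq. (6), which is absorbed. So the propagator of $M_{z(t)}$ decays at a rate $\gamma\ge1/(C\ell^2)$. Duhamel's formula yields

$$
\begin{aligned}
X(t)&\le C\epsilon^2e^{-\delta t/2}+C\int_0^te^{-\delta(t-t')/2}\,(Y+\epsilon^2X+\epsilon^2|f|)\,dt',\\
Y(t)&\le C\epsilon^2e^{-\gamma t}+C\epsilon^2\int_0^te^{-\gamma(t-t')}\,(X+Y+|f|)\,dt'.
\end{aligned} \tag{18}
$$

The constants multiplying the initial terms do not depend on $C_1$ or $C_2$, and $\epsilon^2/\gamma=O(1/\ell)$. Choosing first $C_1$, then $C_2$, and then $\ell$ large, neither bound on $X$ and $Y$ is ever attained.

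The gaps obey

$$
\dot d_j=\Gamma(d_{j+1}-2d_j+d_{j-1})+O(\Gamma\ell^{-1/2}|d|+X). \tag{19}
$$

Because $\sum_jd_j=0$, the leading term contracts $|d|$ at least at the rate $\lambda=4\Gamma\sin^2(\pi/N)\ll\gamma$. For $0\le\mu\le\kappa$, write $I[g]=\int_0^Te^{\mu t}g\,dt$. Equations (17) and (18) give

$$
I[X]+I[Y]\le\frac C\ell\left(1+\Gamma I[|d|]\right),
$$

and Eq. (19) then gives

$$
e^{\mu T}|d(T)|+(\lambda-\mu-C\Gamma\ell^{-1/2})\,I[|d|]\le|d(0)|+C/\ell . \tag{20}
$$

With $\mu=0$, we find $\Gamma\int|d|\,dt\le C\ell$. The error in Eq. (19) therefore has time integral $O(\ell^{1/2})$, and the gaps stay that close to the solution of the discrete heat equation. That equation never decreases the smallest gap. Hence $\ell_j\ge r\ell-C\ell^{1/2}>r\ell/2$, and the estimates hold for all $T$.

With $\mu=\kappa$, Eq. (20) gives $|d|\le C\ell e^{-\kappa t}$. By Eq. (18), $X$, $Y$ and $\dot z$ decay at the same rate. The positions converge to an equally spaced configuration, and the field converges to the corresponding RSC. ∎

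The theorem covers disordered starting states, including those with $V=0$. For $N$ independent, uniformly distributed positions, all gaps exceed $r\ell$ with probability $(1-r)^{N-1}$. Since $r$ is arbitrary, the probability of crystallization tends to one as the cavity length grows. The tuning (4) need not be exact: an error $O(c^2)$ in $\theta_V$ can be included in $n_V$ without changing any estimate.

The comb follows from periodicity. All lines vanish except those at $\omega_n=2\pi nN/\tau_R$. For $n\ne0$, Eq. (16) gives their amplitudes in the pumped polarization as

$$
\frac{N}{\tau_R}\int_{-\infty}^{\infty}(U_s-U_0)\,e^{-i\omega_n\tau}\,d\tau+O(c^2).
$$

This is the $N^2$ power enhancement, with the spectral envelope of a single soliton. The orthogonal field is $O(c)$ and forms parabolic arcs between the solitons, so there are no Turing sidebands. There is also no pattern phase to distinguish competing crystals.

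Long range comes at a cost in speed. For $p=2$ the stiffness is $\Gamma=|\beta|\ell^{-6}$, which still dominates the exponentially small forces due to soliton tails. The cubic terms add a source of order $c^3$ to $s=c/\ell^2$. Power counting therefore suggests that Eq. (13) holds whenever $c\ll1/\ell$, allowing $\Gamma$ to approach order $\ell^{-4}$. We have not proved this extension. We report no simulations, and have not evaluated $\beta$ for a stable soliton or the smallest spacing to which the theorem applies.

In conclusion, birefringence can turn the polarization instability of a Kerr ring into a neutral mode that couples dark solitons across gaps of any length. A small offset of the pump polarization then produces a harmonic force of either sign. Under assumptions (i)–(iii), which concern only a single soliton, disordered VDSs converge exponentially to one exactly periodic RSC. The condition $N>\tau_R/2\Delta\tau$ is no longer needed: even two solitons in an arbitrarily long ring settle at opposite points.

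---

[1] A. Pasquazi *et al.*, Phys. Rep. **729**, 1 (2018).

[2] D. C. Cole *et al.*, Nat. Photonics **11**, 671 (2017); M. Karpov *et al.*, Nat. Phys. **15**, 1071 (2019).

[3] C. Silvestri *et al.*, arXiv:2606.03202.

[4] Z. Lu *et al.*, Nat. Commun. **12**, 3179 (2021).

[5] C. Simon *et al.*, arXiv:2603.05216.

[6] C. Silvestri, P. G. Kevrekidis, S. Coen, C. M. de Sterke, and A. F. J. Runge, arXiv:2609.12269.

[7] L. Bengel and B. de Rijk, Physica D **483**, 134922 (2025).

[8] G. N. Campbell, L. Hill, P. Del'Haye, and G.-L. Oppo, Opt. Express **32**, 37691 (2024). Parameter values are quoted from arXiv:2403.16547.

[9] G. N. Campbell, L. Hill, P. Del'Haye, and G.-L. Oppo, arXiv:2509.17663.

[10] J. N. Kutz, B. C. Collings, K. Bergman, and W. H. Knox, IEEE J. Quantum Electron. **34**, 1749 (1998).

[11] T. Bellsky, A. Doelman, T. J. Kaper, and K. Promislow, arXiv:1301.4466.

[12] R. Bastiaansen and A. Doelman, arXiv:1802.02737.

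[13] S.-I. Ei, J. Dyn. Differ. Equ. **14**, 85 (2002).

[14] B. Garbin *et al.*, Phys. Rev. Res. **2**, 023244 (2020).

[15] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987); J. B. Geddes *et al.*, Opt. Commun. **111**, 623 (1994).

[16] P. Parra-Rivas, E. Knobloch, D. Gomila, and L. Gelens, Phys. Rev. A **93**, 063839 (2016).

[17] L. Bengel and B. de Rijk, arXiv:2608.14077.

[18] B. Helffer and J. Sjöstrand, arXiv:1001.4171.
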